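\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\D}{\mathrm D}

\title[Contractive integrators and curvature]{Contractive integrators and curvature:\\ from warped products and connection series to an order barrier on Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Euclidean space there are B-stable Runge--Kutta methods of every order: they preserve the contractivity of dissipative flows. In nonpositive curvature, the geodesic implicit Euler method is known to be B-stable. We prove that order one cannot be exceeded there. An integrator of order two which is compatible with products and totally geodesic submanifolds, and is B-stable on Hadamard manifolds, is the exact flow. The same holds for gradient flows of convex functions, and with any uniform Lipschitz bound in place of contractivity. We show that a nonconfluent Runge--Kutta method with nonzero weights has a B-stable extension to Hadamard manifolds exactly when it is contractive in every normed space. For methods with an expansion in Gavrilov's free framed Lie algebra, the obstruction already appears for isometric flows of positive definite matrices. Finally, we construct B-stable methods of every order on spheres and hyperbolic spaces, and prove that a Riemannian manifold carries a B-stable midpoint rule if and only if its curvature is constant.
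\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\M,g)$ be a Riemannian manifold, and write $X\rhd Y:=\nabla_XY$ for its Levi-Civita connection. Together with the Jacobi bracket, this product turns the vector fields into a framed Lie algebra in the sense of A.~V.~Gavrilov \cite{Gav}. M.~J.~H.~Al-Kaabi, K.~Ebrahimi-Fard, D.~Manchon and H.~Munthe-Kaas \cite{AEMM} expressed geodesics, parallel transport and the double exponential through an associated post-Lie algebra, and pointed to numerical integration on Riemannian manifolds as an application. See \cite{MK,MKS} for symmetric spaces. This calculus serves the first half of Butcher's theory, which concerns order. The second half concerns stability.

A vector field $F$ is dissipative if $g(X\rhd F,X)\le0$ for all $X$. Its flow does not increase distances, and an integrator is called B-stable if it inherits this property for all step sizes. J.~C.~Butcher proved that the Gauss methods, whose orders are unbounded, are B-stable in Euclidean space \cite{But}, and an algebraic criterion followed \cite{BB,Cr}. On a Hadamard manifold the geodesic implicit Euler step is a resolvent, hence nonexpansive \cite{Jost,LLMW}. M.~Arnold, E.~Celledoni, E.~\c Cokaj, B.~Owren and D.~Tumiotto \cite{ACCOT} introduced Riemannian B-stability, proved it for this first-order method in nonpositive curvature, and observed that it fails on the sphere. To our knowledge, no method of order two was known to be B-stable on a curved manifold, and no obstruction was known either.

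\medskip

We settle the question of higher order for the class of Hadamard manifolds. These manifolds are usually viewed as curved analogues of Hilbert spaces. For the stability of integrators they behave instead like general normed spaces, where C.~Bolley and M.~Crouzeix \cite{BC} and M.~N.~Spijker \cite{Sp} found a barrier at order one. The reason is that a convex Lyapunov function can be turned into an infinitesimal distance by warping one extra dimension.

Section \ref{sec:setting} introduces the methods we consider. We only ask that they respect Riemannian products and totally geodesic submanifolds, as does every scheme built from the connection with constant coefficients.

\smallskip

Section \ref{sec:barrier} contains the main result (Theorem \ref{thm:main}). If such a method is B-stable on Hadamard manifolds, and its stability function is $e^z+\theta z^2+o(z^2)$, then each step $x\to x'$ of size $h$ satisfies
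$$
 d\big(x',\gamma(h)\big)\le\theta h^2\sup_{t\ge0}\big|(F\rhd F)(\gamma(t))\big|,
$$
where $\gamma$ is the exact solution issued from $x$. In order two we have $\theta=0$, and the method is the exact flow.

\smallskip

Section \ref{sec:RK} gives the curved counterpart of the criterion of \cite{BB,Cr}. The Runge--Kutta methods with a B-stable extension are described by four sign conditions (Theorem \ref{thm:RK}), which are those found by J.~F.~B.~M.~Kraaijevanger \cite{Kr} for arbitrary norms.

\smallskip

In Section \ref{sec:spd} we leave warped products for the cones of positive definite matrices. A method of order at least two with a series in the free framed Lie algebra expands distances along some isometric flow of these cones, unless its stability function is $e^z$ (Theorem \ref{thm:spd}). This rests on a positivity statement for Lie polynomials, proved in Appendix \ref{app}.

\smallskip

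Section \ref{sec:gauss} shows what remains of Butcher's theorem. On any manifold, Gauss methods are nonexpansive up to a factor $1+Ch^2|F|^2$, with $C$ independent of $F$ (Proposition \ref{prop:almost}). On spheres and hyperbolic spaces they have exactly B-stable versions (Theorem \ref{thm:gauss}). For the midpoint rule, this characterises constant curvature (Theorem \ref{thm:mid}).

\section{Dissipative vector fields and intrinsic methods}\label{sec:setting}

\subsection{Reminders on Hadamard manifolds}

Manifolds and vector fields are smooth. A Hadamard manifold is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. Each $\exp_x$ is then a diffeomorphism, with inverse $\log_x$. The distance $d$ is convex on $\M\times\M$, and $d^2$ is smooth.

We call $F$ \textsl{$\mu$-dissipative}, for $\mu\ge0$, if $\langle\nabla_vF,v\rangle\le-\mu|v|^2$ for all tangent vectors $v$. The case $\mu=0$ reads $L_Fg\le0$, where $L$ is the Lie derivative. Negative gradients of convex functions are dissipative, and $x\mapsto\log_xz$ is $1$-dissipative. Integrating the defining inequality along a geodesic gives
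\begin{equation}\label{mono}
 \D d\big(F(x),F(y)\big)\le-\mu\,d(x,y)\qquad(x\ne y),
\end{equation}
where $\D$ denotes the differential. Along an integral curve, $e^{\mu t}|\gamma'(t)|$ is nonincreasing. Integral curves therefore exist for all $t\ge0$, and for $\mu>0$ they converge to the unique zero of $F$.

\subsection{Intrinsic methods}

Implicit equations may have no solution or several, so we describe a method by its set of steps.

\begin{definition}\label{def:method}
An intrinsic method assigns to each Hadamard manifold $\M$, dissipative field $F$ and $h>0$ a set of pairs of points, called steps and written $x\to x'$, in such a way that:
\begin{itemize}
\item[(I1)] if $\N\subset\M$ is a complete totally geodesic submanifold to which $F$ is tangent, every step for $F|_{\N}$ is a step for $F$;
\item[(I2)] if $x_i\to x_i'$ is a step for $F_i$ on $\M_i$, for $i=1,2$, then $(x_1,x_2)\to(x_1',x_2')$ is a step for $(F_1,F_2)$ on $\M_1\times\M_2$.
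\end{itemize}
It is stable if there is a constant $\Lambda$, independent of $\M$ and $F$, such that
$$d(x',y')\le\Lambda\,d(x,y)$$
for any two steps $x\to x'$, $y\to y'$ with the same $F$ and $h$. It is B-stable if one can take $\Lambda=1$.
\end{definition}

Conditions (I1) and (I2) are a weak Riemannian form of the affine equivariance which characterises B-series \cite{MMMV}. Accuracy will only be tested on two scalar equations.

\begin{definition}
A method is consistent, with stability function $S$ and error constant $\theta$, if $0\to h$ is a step for $\dot t=1$, if $1\to S(-\nu h)$ is a step for $\dot u=-\nu u$ whenever $\nu h>0$ is small, and if $S(z)=e^z+\theta z^2+o(z^2)$.
\end{definition}

\noindent Order at least two implies $\theta=0$.

\begin{example}\label{ex:normal}\rm
Geodesics, parallel transport, curvature and covariant derivatives of $F$ are compatible with products and totally geodesic submanifolds. Any system of equations written with these operations and constant coefficients thus defines an intrinsic method. The geodesic implicit Euler method $x=\exp_{x'}(-hF(x'))$ is one example, with $\theta=1/2$. Another is a Runge--Kutta method $(A,b)$ applied in normal coordinates:
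\begin{equation}\label{normal}
\begin{gathered}
 (\D\exp_x)_{Z_i}K_i=hF(\exp_xZ_i),\qquad Z_i=\sum_ja_{ij}K_j,\\
 x'=\exp_x\Big(\sum_ib_iK_i\Big).
\end{gathered}
\end{equation}
It has the order of $(A,b)$, so there are intrinsic methods of every order.
\end{example}

\section{The order barrier}\label{sec:barrier}

\subsection{Warped products and Lyapunov functions}

A \textsl{convex Lyapunov function} for $F$ is a smooth convex function $k\ge0$ with $Fk\le0$.

\begin{lemma}\label{lem:warp}
Let $F$ be dissipative on a Hadamard manifold $(\N,g)$, and let $k$ be a convex Lyapunov function. Then
$$\M_k:=\big(\N\times\R,\ g+(1+k)^2dz^2\big)$$
is a Hadamard manifold on which $\widetilde F=(F,0)$ is dissipative. If $x\to x'$ is a step of an intrinsic method for $F$, then each $(x,z)\to(x',z)$ is a step for $\widetilde F$, and
\begin{equation}\label{ratio}
 \lim_{z\to0}\frac{d\big((x',0),(x',z)\big)}{d\big((x,0),(x,z)\big)}=\frac{1+k(x')}{1+k(x)}.
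\end{equation}
If the method is stable, then $k(x)=0$ implies $k(x')=0$.
\end{lemma}

\begin{proof}
Put $f=1+k$. The metric is complete because $f\ge1$. Every tangent plane has an orthonormal basis $X$, $Y+sf^{-1}\partial_z$ with $X,Y$ tangent to $\N$. By the formula of Bishop and O'Neill \cite[Section 7]{BO}, its curvature is
$$\langle R^{\N}(X,Y)Y,X\rangle-s^2f^{-1}\operatorname{Hess}f(X,X)\le0.$$
The Lie derivative of the metric along $\widetilde F$ is $L_Fg+2f(Fk)\,dz^2\le0$. Each slice $\N\times\{z\}$ is the fixed set of an isometric reflection, hence totally geodesic, and (I1) gives the steps. Equation \eqref{ratio} follows from $|\partial_z|=f$. For the last claim, replace $k$ by $\lambda k$. We get $1+\lambda k(x')\le\Lambda$ for all $\lambda>0$.
\end{proof}

From now on, $\varphi$ is a fixed smooth convex function on $\R$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and has bounded derivatives of all positive orders.

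\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Consider a stable and consistent intrinsic method with error constant $\theta$. Let $x\to x'$ be a step of size $h$ for a dissipative field $F$ on a Hadamard manifold $\N$, and let $\gamma$ be the integral curve with $\gamma(0)=x$.
\begin{enumerate}
\item If $\theta=0$, then $x'=\gamma(h)$. A stable intrinsic method of order two is therefore the exact flow.
\item If $B_0:=\sup_{t\ge0}|(F\rhd F)(\gamma(t))|$ is finite, then
$$d\big(x',\gamma(h)\big)\le\theta B_0h^2.$$
\end{enumerate}
\end{theorem}

\begin{proof}
We adjoin the two test equations to $F$ and use them as clocks. On $\R\times\R\times\N$, with points $(t,u,y)$, consider the dissipative field
$$X=\big(1,\,-\nu u,\,F(y)\big),$$
where $\nu>0$ is small. We shall build a convex Lyapunov function which bounds the distance to $\gamma$ by the lag between the clocks.

\smallskip\noindent\textsl{Step 1: truncating the orbit.}
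Let $\gamma$ be defined on $[-\delta,\infty)$, and put $V=|\gamma'(-\delta)|$, which bounds $|\gamma'|$ there. Choose a smooth $\psi:\R\to[0,1]$ which equals $1$ on $[0,2h]$, has support in some interval $(-\delta,T)$, and is nondecreasing on $(-\infty,0]$. The curve $c(\tau)=\gamma(\int_0^\tau\psi)$ is defined on $\R$ and satisfies
$$c'=\psi F(c),\qquad|c''|\le|(F\rhd F)(c)|+V|\psi'|,$$
where $c''$ is the covariant acceleration. Fix a number
\begin{equation}\label{B}
 B>\sup_{\R}\big(|c''|-V\psi'\big).
\end{equation}
The supremum is finite and nonnegative. Any given $B>B_0$ satisfies \eqref{B} if $\delta$ is small and $\psi$ decreases slowly on $[2h,T]$, because $|\psi'|=\psi'$ on $(-\infty,0]$. Both assertions will thus follow from
\begin{equation}\label{goal}
 d\big(x',\gamma(h)\big)\le\theta Bh^2.
\end{equation}
We take $\nu$ so small that \eqref{B} still holds with $B-\nu V$ in place of $B$. In particular $B/\nu>V$.

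\smallskip\noindent\textsl{Step 2: the second clock.}
For $u>0$ put $\tau=-\nu^{-1}\log u$, so that $X\tau=1$, and define
$$\Gamma(u)=c(\tau),\qquad p_0(u)=\frac B\nu\,\tau-V\int_0^\tau(1-\psi).$$
Since $\nu^2u^2\partial_u^2=\partial_\tau^2+\nu\partial_\tau$, we have
$$\nu^2u^2p_0''=B-\nu V(1-\psi)+V\psi',\qquad\nu^2u^2|\Gamma''|\le|c''|+\nu V\psi.$$
Hence $p_0''\ge|\Gamma''|$.

The curve $\Gamma$ is constant on $(0,u_0]$, where $u_0=e^{-\nu T}$. We extend it to $\R$ by this constant, and set $\psi=0$ for $u\le0$. Multiplying $p_0''$ by a cutoff, we obtain a smooth $p:\R\to\R$ with $p=p_0$ on $[u_0,\infty)$, with $0\le p''\le p_0''$ on $(0,u_0]$, and with $p''=0$ on $(-\infty,u_0/2]$. We claim that on all of $\R$
\begin{equation}\label{p}
 p''\ge|\Gamma''|,\qquad-\nu u\,p'(u)\le\frac B\nu-V(1-\psi).
\end{equation}
The first inequality is clear. The second is an equality for $p_0$, and $p'\ge p_0'$ on $(0,\infty)$. For $u\le0$ its left side is nonpositive, because $p'(u)\le p_0'(u_0)<0$, and its right side is positive.

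\smallskip\noindent\textsl{Step 3: the Lyapunov function.}
For $\varepsilon>0$, the function $d_\varepsilon=\sqrt{d^2+\varepsilon^2}-\varepsilon$ is smooth and convex on $\N\times\N$, and $1$-Lipschitz in each variable. Set
$$w(t,u,y)=p(u)-\frac B\nu\,t+d_\varepsilon\big(y,\Gamma(u)\big).$$
Along a geodesic of $\R\times\R\times\N$, the second derivative of $w$ is
$$p''\dot u^2+\operatorname{Hess}d_\varepsilon\big((\dot y,\dot u\Gamma'),(\dot y,\dot u\Gamma')\big)+\dot u^2\,\D d_\varepsilon(0,\Gamma'')\ \ge\ (p''-|\Gamma''|)\,\dot u^2.$$
So $w$ is convex. Along $X$, the point $\Gamma(u)$ moves with velocity $\psi F(\Gamma)$. By \eqref{mono} and \eqref{p},
$$Xw\le-V(1-\psi)+\D d_\varepsilon\big(F(y),F(\Gamma)\big)+(1-\psi)|F(\Gamma)|\le0.$$
Thus $\varphi\circ w$ is a convex Lyapunov function for $X$, with zero set $\{w\le0\}$.

\smallskip\noindent\textsl{Step 4: conclusion.}
By (I2), $(0,1,x)\to(h,S(-\nu h),x')$ is a step for $X$. Since $w(0,1,x)=0$, Lemma \ref{lem:warp} gives $w(h,S(-\nu h),x')\le0$. After the step, the second clock reads
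$$\tau_\nu=-\nu^{-1}\log S(-\nu h)=h-\theta\nu h^2+o(\nu),$$
which lies in $[0,2h]$ for small $\nu$. The inequality becomes
$$d_\varepsilon\big(x',\gamma(\tau_\nu)\big)\le\frac B\nu(h-\tau_\nu).$$
Letting $\nu\to0$ and then $\varepsilon\to0$ proves \eqref{goal}.
\end{proof}

The field $F(u)=-u$ on $\R$ shows, as $h\to0$, that the constant $\theta$ in (2) is optimal for every method.

\begin{remark}\rm
If $F$ is the negative gradient of a convex function, so are $X$ and its lifts to the warped products. Theorem \ref{thm:main} therefore holds within the class of convex gradient flows. It also applies to multistep methods, since the relation between the initial point and the $n$-th iterate is an intrinsic method when the recursion and the starting procedure are intrinsic.
\end{remark}

\begin{remark}\rm
Without a sign condition on the curvature, even order one is excluded. Suppose Definition \ref{def:method} holds for all complete Riemannian manifolds. Lemma \ref{lem:warp} then needs no convexity, and applies on $\R\times\N$ to the field $(1,F)$ and to $\varphi\circ w$, where $w=d_\varepsilon(y,c(t))-V\int_0^t(1-\psi)$. It gives $x'=\gamma(h)$ on every Hadamard manifold $\N$, whatever $\theta$ is.
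\end{remark}

\subsection{One example for all methods}

The proof above varies the manifold. For methods such as \eqref{normal} a single manifold is enough, and reducing the step size does not help.

\begin{proposition}\label{prop:four}
There are a four-dimensional Hadamard manifold of bounded curvature and a convex gradient flow on it with the following property. Every intrinsic method with $S(z)=e^z+\kappa(-z)^q+O(z^{q+1})$, where $q\ge3$ and $\kappa\neq0$, increases some distance for every sufficiently small $h>0$.
\end{proposition}

\begin{proof}
Let $F(x)=-(x_1,2x_2,3x_3)$ on $\R^3$, with flow $\phi_t$. The convex hull $C$ of $\{(s,s^2,s^3):0\le s\le1\}$ is compact, forward invariant, and contains $0$. Write $C=\bigcap_{j\ge1}\{\ell_j\le0\}$ with $1$-Lipschitz affine functions $\ell_j$, and put
$$k(x)=\sum_{j\ge1}2^{-j}\int_0^\infty\varphi\big(\ell_j(\phi_tx)\big)\,dt.$$
As $\ell_j(\phi_tx)\le e^{-t}|x|$, this converges. The function $k$ is smooth and convex, has bounded Hessian and zero set $C$, and satisfies $Fk=-\sum_j2^{-j}\varphi\circ\ell_j\le0$. We take the manifold $\M_k$. By \eqref{ratio}, it suffices to show that the step
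$$(1,1,1)\to x'=\big(S(-h),S(-2h),S(-3h)\big)$$
leaves $C$.

If $x'\in C$, then $P_0+\sum_{j=1}^3P_jx_j'\ge0$ for every polynomial $\sum_{j=0}^3P_js^j$ which is nonnegative on $[0,1]$. For $(s-e^{-h})^2$ and $(1-s)(s-e^{-h})^2$, this quantity equals
$$\kappa h^q(2^q-2)\qquad\text{and}\qquad-\kappa h^q(3^q-3\cdot2^q+3)$$
respectively, up to $O(h^{q+1})$. For $q\ge3$ one of the two is negative.
\end{proof}

\section{Runge--Kutta methods}\label{sec:RK}

Let $(A,b)$ be a Runge--Kutta method with $s$ stages, and let $\one=(1,\ldots,1)^T$. It is nonconfluent if the entries of $c=A\one$ are distinct. An \textsl{extension} of $(A,b)$ is an intrinsic method whose steps on Euclidean spaces are those of $(A,b)$. Inequalities between matrices or vectors are meant entrywise.

\begin{lemma}\label{lem:res}
Let $F$ be dissipative on a Hadamard manifold, and let $w_j\ge0$ be finitely many weights with sum $w>0$. For any points $z_j$, the equation
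$$hF(Y)+\sum_jw_j\log_Yz_j=0$$
has a unique solution $Y$. If $\widetilde Y$ corresponds to points $\widetilde z_j$, then
$$w\,d(Y,\widetilde Y)\le\sum_jw_j\,d(z_j,\widetilde z_j).$$
\end{lemma}

\begin{proof}
The left side of the equation is a $w$-dissipative field, so it has a unique zero. Suppose $Y\ne\widetilde Y$. Convexity of $d$ gives
$$\D d(\log_Yz_j,\log_{\widetilde Y}\widetilde z_j)\le d(z_j,\widetilde z_j)-d(Y,\widetilde Y).$$
Apply $\D d$ to the pair of equations and use \eqref{mono}.
\end{proof}

\noindent For $F=0$ the solution is the Riemannian centre of mass \cite{Ka}.

\begin{theorem}\label{thm:RK}
For a nonconfluent method $(A,b)$ with all $b_i\ne0$, the following are equivalent:
\begin{enumerate}
\item it has a B-stable extension to Hadamard manifolds;
\item it has a stable extension to Hadamard manifolds;
\item $A$ is invertible, and $W=A^{-1}$ satisfies
\begin{equation}\label{signs}
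 W_{ij}\le0\ \ (i\ne j),\qquad W\one\ge0,\qquad b^TW\ge0,\qquad b^TW\one\le1.
\end{equation}
\end{enumerate}
Under (3), the stage equations
\begin{equation}\label{stages}
 hF(Y_i)+(W\one)_i\log_{Y_i}x-\sum_{j\ne i}W_{ij}\log_{Y_i}Y_j=0
\end{equation}
always have a unique solution. A B-stable extension is obtained by taking for $x'$ the centre of mass of $x$ and the $Y_j$, with weights $1-b^TW\one$ and $(b^TW)_j$.
\end{theorem}

Conditions \eqref{signs} are Kraaijevanger's conditions for unconditional contractivity in all normed spaces \cite{Kr}. The test problem below is in the spirit of that theory, but it must also be dissipative for a Euclidean norm.

\begin{proof}
\textsl{(3) implies (1).} The scheme is intrinsic. In Euclidean space it reads $hF(Y_i)=\sum_jW_{ij}(Y_j-x)$ and $x'=x+\sum_j(b^TW)_j(Y_j-x)$, which is the method $(A,b)$.

The weights in \eqref{stages} are nonnegative with sum $W_{ii}$, and $W_{ii}>0$ because $W$ has no zero row. Put $Q=I-\operatorname{diag}(W_{ii})^{-1}W$. Then $Q\ge0$, $Q\one\le\one$, and $I-Q$ is invertible. By the Perron--Frobenius theorem, $Q$ has spectral radius less than one.

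Solving the $i$-th equation for $Y_i$, with the other stages given, defines a map $\M^s\to\M^s$. By Lemma \ref{lem:res}, it takes a vector of distances $\Delta=(d(Y_i,\widetilde Y_i))_i$ to one bounded by $Q\Delta$. Some iterate is thus a strict contraction, and \eqref{stages} has a unique solution. For the solutions belonging to $x$ and $\widetilde x$, the same lemma gives
$$(I-Q)\Delta\le d(x,\widetilde x)\,(I-Q)\one.$$
Since $(I-Q)^{-1}\ge0$, we get $\Delta\le d(x,\widetilde x)\one$. Lemma \ref{lem:res} with $F=0$ now yields $d(x',\widetilde x')\le d(x,\widetilde x)$.

\smallskip\noindent
\textsl{(2) implies (3).} Take $h=1$ and the field $F$ on $\R^3$ given by
$$\dot x_1=-\nu x_1,\qquad\dot x_2=-\lambda x_2+\sigma(x_1),\qquad\dot x_3=-\mu x_3+\rho(x_1)\tanh x_2.$$
Here $\nu,\lambda,\mu>0$, and $\sigma\ge0$ and $0\le\rho\le1$ are smooth with compact support. The Jacobian is bounded and lower triangular, with constant negative diagonal. So $F$ is dissipative for the squared norm $x_1^2+\varepsilon^2x_2^2+\varepsilon^4x_3^2$ when $\varepsilon$ is small.

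The convex function $k=\varphi(-x_3)+\frac\mu\lambda\varphi(-x_2/\mu)$ satisfies
$$Fk\le\varphi'(-x_3)\,(\mu x_3-\rho\tanh x_2)+x_2\,\varphi'(-x_2/\mu).$$
The second term is nonpositive. The first can be positive only if $x_2<\mu x_3<0$, and then it is at most $-x_2\varphi'(-x_2/\mu)$. Hence $Fk\le0$. By Lemma \ref{lem:warp}, Runge--Kutta steps preserve the set $\{x_2\ge0,\,x_3\ge0\}$.

Write $G_\lambda=(I+\lambda A)^{-1}$, leaving out the finitely many singular values of $\lambda$. Start from $(1,\xi,0)$ with $\xi\ge0$. The stage values of $x_1$ are $G_\nu\one=\one-\nu c+O(\nu^2)$, and they are distinct for small $\nu$. We may therefore prescribe the vectors $\boldsymbol\sigma\ge0$ and $\boldsymbol\rho\in[0,1]^s$ of values of $\sigma$ and $\rho$ at these points. The stage values of $x_2$ are $U=G_\lambda(\xi\one+A\boldsymbol\sigma)$, and
$$x_2'=(1-\lambda b^TG_\lambda\one)\,\xi+b^TG_\lambda\boldsymbol\sigma,\qquad x_3'=\sum_i(b^TG_\mu)_i\,\rho_i\tanh U_i.$$
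From $x_2'\ge0$ we obtain
\begin{equation}\label{out}
 b^TG_\lambda\ge0,\qquad\lambda b^TG_\lambda\one\le1.
\end{equation}
Letting $\lambda\to0$ gives $b\ge0$, so all $b_i>0$, and all $(b^TG_\mu)_i>0$ for small $\mu$. Then $x_3'\ge0$ forces $U\ge0$, that is,
\begin{equation}\label{in}
 P_\lambda:=\lambda G_\lambda A=I-G_\lambda\ge0,\qquad P_\lambda\one\le\one.
\end{equation}

The bounded rational function $P_\lambda$ has a limit $P\ge0$ as $\lambda\to\infty$. From $(I-P_\lambda)A=P_\lambda/\lambda$ we get $PA=A$, hence $Pc=c$. From \eqref{out} we get $b^TP=b^T$. Since $P\one\le\one$ and all $b_i>0$, it follows that $P\one=\one$. These three identities give
$$\sum_{i,j}b_iP_{ij}(c_i-c_j)^2=0.$$
Nonconfluence forces $P=I$, so $A$ is invertible. Now $P_\lambda=I-W/\lambda+O(\lambda^{-2})$ and $\lambda G_\lambda\to W$, and \eqref{signs} follows from \eqref{out} and \eqref{in}.

\smallskip\noindent
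The implication from (1) to (2) is trivial.
\end{proof}

\begin{remark}\rm
Extensions which use traces or norms may violate (I1), but they do not escape \eqref{signs}. Suppose that a B-stable method is given by maps which commute with isometries and depend continuously on the metric, and that it reduces to $(A,b)$ in Euclidean space. On $\M_{\lambda k}$ it commutes with $z\mapsto\pm z+z_0$, so it has the form $(x,z)\mapsto(\Phi_\lambda x,z)$. As in \eqref{ratio}, $k(\Phi_\lambda x)\le k(x)$. Letting $\lambda\to0$ gives the same inequality for $(A,b)$, which is all the proof used.
\end{remark}

\section{Connection series and positive definite matrices}\label{sec:spd}

\subsection{Reminders on framed Lie series}

Let $\mathcal L_y$ be the free framed Lie algebra on one generator $y$. For $E\in\mathcal L_y$, write $E(F)$ for the vector field obtained by substituting $F$ for $y$.

\begin{definition}
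Let a method be given, locally and for small $h$, by maps $\Phi_h$ which are smooth in $(h,x)$. It has a connection series if there are $E_k\in\mathcal L_y$, homogeneous of degree $k$ and with $E_1=y$, such that for every $F$ and every function $f$ the Taylor series of $f\circ\Phi_h$ in $h$ is
$$\exp\Big(\sum_{k\ge1}h^kE_k(F)\Big)f.$$
\end{definition}

The explicit geodesic Euler method has the series $\beta(hy)$, where $\beta$ is Gavrilov's map \cite{Gav,AEMM}, and the implicit one has $-\beta(-hy)$. The methods \eqref{normal} have connection series too. In the notation of \cite{AEMM}, with $q_*$ the double exponential, their stage equations read
$$K_i=\partial_s\big|_{s=0}\,q_*\big(Z_i,\,sh\exp^{\textstyle\cdot}(Z_i)\rhd y\big),$$
and their series is $\beta(\sum_ib_iK_i)$.

As the torsion vanishes, we may replace brackets by commutators of $\rhd$ and regard each $E_k$ as a magmatic polynomial. If $\epsilon_k$ is the sum of its coefficients, then $E_k$ sends a linear field $x\mapsto Jx$ to $x\mapsto\epsilon_kJ^kx$. The stability function thus has the Taylor series $S(z)=\exp\sum_k\epsilon_kz^k$. Order at least two means $E_2=0$.

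\subsection{Killing fields of symmetric spaces}

Let $G/H$ be a Riemannian symmetric space with involution $\vartheta$ and decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak p$. Vector fields correspond to $H$-equivariant maps $G\to\mathfrak p$, and
$$(v\rhd w)(\mathrm g)=\partial_t\big|_{t=0}\,w\big(\mathrm g\exp tv(\mathrm g)\big),$$
see \cite[Chapter XI]{KN}. For $\xi\in\mathfrak g$, put $\la=\operatorname{Ad}(\mathrm g^{-1})\xi$ and $\lb=-\vartheta\la$. The Killing field $F_\xi$ corresponds to $(\la+\lb)/2$. The derivatives of $\la$ and $\lb$ in the direction $v\in\mathfrak p$ are $[\la,v]$ and $[v,\lb]$.

Now regard $\la,\lb$ as free generators. On the free Lie algebra, let $v\rhd-$ be the derivation with $\la\mapsto[\la,v]$ and $\lb\mapsto[v,\lb]$. Substituting $(\la+\lb)/2$ for $y$ in $E_k$ gives a Lie polynomial $e_k$ of degree $k$, which represents $E_k(F_\xi)$ on every symmetric space. Let $*$ be the anti-automorphism of $\R\langle\la,\lb\rangle$ exchanging the two letters. If $v^*=v$, then $v\rhd-$ commutes with $*$. Hence $e_k^*=e_k$.

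\begin{lemma}\label{lem:lie}
Let $e=e^*$ be a homogeneous Lie polynomial of degree $k\ge3$. Suppose that $\langle u,e(\alpha,\alpha^T)u\rangle\ge0$ for every real square matrix $\alpha$ and every $u\in\ker\alpha$. Then $e=0$.
\end{lemma}

The proof is in Appendix \ref{app}. In degree two, $e=[\la,\lb]$ gives $|\alpha^Tu|^2\ge0$. This polynomial is a positive multiple of the leading error of the implicit Euler method.

\subsection{The barrier for isometric flows}

Let $\mathcal P_n=GL_n(\R)/O(n)$ be the cone of positive definite matrices, with the metric $\operatorname{tr}(X^{-1}dX)^2$. It is a Hadamard manifold, and $F_\xi(X)=\xi X+X\xi^T$. These fields are dissipative, since their flows are isometries.

\begin{theorem}\label{thm:spd}
For a method of order at least two with a connection series, one of the following holds.
\begin{enumerate}
\item All $E_k$ with $k\ge2$ vanish on the Killing fields $F_\xi$ of every symmetric space, and $S(z)=e^z$ as a formal series.
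\item For some $n$, some Killing field $F_\xi$ of $\mathcal P_n$ and some point $X$, one has $\|\D\Phi_h(X)\|>1$ for all sufficiently small $h>0$.
\end{enumerate}
In particular, (2) holds whenever the stability function is rational.
\end{theorem}

\begin{proof}
If $e_k=0$ for all $k\ge2$, the first claim in (1) holds. Applied to the rotations of the Euclidean plane, it gives $\epsilon_k=0$ for $k\ge2$, so $S(z)=e^z$.

Otherwise, let $k\ge3$ be minimal with $e_k\ne0$, and suppose that (2) fails. For $F=F_\xi$ on $\mathcal P_n$ and $E=E_k(F)$, the map $\Phi_h$ differs from the exact flow by $h^kE+O(h^{k+1})$. The flow is isometric, so
$$\Phi_h^*g=g+h^kL_Eg+O(h^{k+1}).$$
Hence $L_Eg\le0$. If $\zeta$ commutes with $\xi$, the flow of $F_\zeta$ preserves $g$ and $F$, and therefore $E$. Thus $E$ and $F_\zeta$ commute, and
\begin{equation}\label{comm}
 E\big(|F_\zeta|^2\big)=(L_Eg)(F_\zeta,F_\zeta)\le0.
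\end{equation}

Given $\alpha$ and $u\in\ker\alpha$, choose the commuting matrices
$$\xi=\begin{pmatrix}\alpha&0\\0&0\end{pmatrix},\qquad\zeta=\begin{pmatrix}0&u\\0&0\end{pmatrix}.$$
Put $\mathsf e=e_k(\alpha,\alpha^T)$ and $\mathrm g_t=\exp(t\mathsf e)\oplus1$. The value of $E$ at the identity matrix is the initial velocity of $\mathrm g_t\mathrm g_t^T$. At the point $\mathrm g_t\mathrm g_t^T$, the norm of $F_\zeta$ is proportional to that of the symmetric part of $\mathrm g_t^{-1}\zeta\mathrm g_t$, hence to $|\exp(-t\mathsf e)u|$. So \eqref{comm} gives $\langle u,\mathsf eu\rangle\ge0$. By Lemma \ref{lem:lie} we have $e_k=0$, a contradiction.
\end{proof}

\section{Gauss methods and constant curvature}\label{sec:gauss}

\subsection{Reminders on Gauss methods}

We use the following facts from \cite[Sections IV.5, IV.12 and IV.14]{HW}. The $s$-stage Gauss method has order $2s$, positive weights and an invertible matrix $A$, and $b_ia_{ij}+b_ja_{ji}=b_ib_j$. For $Z_i=\sum_ja_{ij}K_j$ and $v'=v+\sum_ib_iK_i$, this gives
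\begin{equation}\label{quad}
 \eta(v',v')=\eta(v,v)+2\sum_ib_i\,\eta(K_i,v+Z_i)
\end{equation}
for every symmetric bilinear form $\eta$. Moreover, there are $\omega_i>0$ such that in every Euclidean space
\begin{equation}\label{coer}
 \sum_i\omega_i\langle K_i,Z_i\rangle\ge|Z|^2:=\sum_i|Z_i|^2.
\end{equation}

\subsection{Arbitrary manifolds}

The expansion forced by Theorem \ref{thm:main} can be bounded in terms of the speed alone, with no bound on the derivatives of $F$.

\begin{proposition}\label{prop:almost}
Fix $s$ and a compact subset of a Riemannian manifold. There are $c,C>0$ such that, for every dissipative $F$ and every $x$ in this subset with $h|F(x)|\le c$, the Gauss method \eqref{normal} has a smooth branch $\Phi_h$ near $x$ with
$$\|\D\Phi_h(x)\|\le1+Ch^2|F(x)|^2.$$
\end{proposition}

\begin{proof}
Consider a solution with $|Z|$ small. The Gauss lemma and dissipativity along $t\mapsto\exp_xtZ_i$ give $\langle K_i,Z_i\rangle\le h\langle F(x),Z_i\rangle$. By \eqref{coer}, $|Z|=O(h|F(x)|)$. Here and below, the constants do not depend on $F$.

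Use normal coordinates centred at $x$. The metric is Euclidean up to quadratic terms, the Christoffel symbols vanish at $0$, and $\exp_yZ-y-Z$ vanishes at $(0,0)$ together with its first two derivatives. Let $(v,\dot Z,\dot K)$ solve the linearised stage equations, where $v$ is the variation of $x$. The variation $J_i$ of the $i$-th stage point satisfies $J_i=v+\dot Z_i$ and $h\nabla_{J_i}F=\dot K_i$, both up to $O\big(|Z|^2(|v|+|\dot Z|)\big)$. Dissipativity gives
$$\langle\dot K_i,v+\dot Z_i\rangle\le O\big(|Z|^2(|v|+|\dot Z|)^2\big).$$
Summing with the weights $\omega_i$ yields $|\dot Z|=O(|v|)$. Taking $v=0$, we see that the stage equations are nondegenerate. Together with the bound on $Z$, this lets us continue the solution from $h=0$ as long as $h|F(x)|\le c$.

Summing with the weights $b_i$ and using \eqref{quad} gives $|v+\sum_ib_i\dot K_i|\le(1+O(|Z|^2))|v|$. This vector differs from $\D\Phi_h(x)v$ by $O(|Z|^2|v|)$.
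\end{proof}

\subsection{Spheres and hyperbolic spaces}

For $\kappa=\pm1$, equip $\R^{n+1}$ with the form $\eta=\kappa\,dx_0^2+dx_1^2+\cdots+dx_n^2$. Let $\mathcal S_\kappa=\{\eta(x,x)=\kappa\}$, with $x_0>0$ if $\kappa=-1$. Let $U\subset\mathcal S_\kappa$ be an open set in which any two points are joined by a minimising geodesic of $\mathcal S_\kappa$. We extend a field $F$ on $U$ to the cone $\widehat U=\{\rho x:\rho>0,\,x\in U\}$ by
$$\widehat F(\rho x)=\rho F(x).$$
A \textsl{conical Gauss step} is a Gauss step $x\to x'$ for $\widehat F$, with stages in $\widehat U$ and with $x,x'\in\mathcal S_\kappa$. The symplectic spherical midpoint method of \cite{MMV} uses the extension which is constant along rays. For contractivity we use the extension of degree one.

\begin{theorem}\label{thm:gauss}
The conical Gauss method has order $2s$. If $F$ is dissipative on $U$, any two steps of the same size $h>0$ satisfy $d(x',y')\le d(x,y)$. A step from $x\in U$ exists whenever
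$$h|F(x)|\le c_s\min\{1,d(x,\partial U)\},$$
where $c_s>0$ depends only on $s$.
\end{theorem}

\begin{proof}
Since $\eta(\widehat F(Y),Y)=0$, identity \eqref{quad} shows that Gauss steps for $\widehat F$ preserve $\eta(x,x)$. The order is inherited from $\R^{n+1}$.

On $\mathcal S_\kappa$, the quantity $\eta(x,y)$ equals $\cos d(x,y)$ or $-\cosh d(x,y)$, a decreasing function of the distance. It does not decrease along the flow, so $\eta(F(x),y)+\eta(x,F(y))\ge0$ on $U$. For $Y=\rho x$ and $\widetilde Y=\widetilde\rho y$ we get
\begin{equation}\label{cone}
 \eta\big(\widehat F(Y)-\widehat F(\widetilde Y),Y-\widetilde Y\big)=-\rho\widetilde\rho\,\big(\eta(F(x),y)+\eta(x,F(y))\big)\le0.
\end{equation}
Applying \eqref{quad} to the difference of two steps gives $\eta(x'-y',x'-y')\le\eta(x-y,x-y)$. This means $d(x',y')\le d(x,y)$.

For existence, move $x$ to $(1,0,\ldots,0)$ and use the Euclidean norm. Put $Z_i=Y_i-x$ and $K_i=h\widehat F(Y_i)$. Let $\delta$ be a small multiple, depending only on $s$, of $\min\{1,d(x,\partial U)\}$, so that the closed $\delta$-ball about $x$ lies in $\widehat U$. Consider a solution with $|Z|\le\delta$. From $\eta(K_i,Y_i)=0$, the zeroth coordinate of $K_i$ is $O(\delta|Z|)$. By \eqref{coer}, and by \eqref{cone} for the points $Y_i$ and $x$,
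$$(1-O(\delta))|Z|^2\le\sum_i\omega_i\,\eta(K_i,Z_i)\le\sum_i\omega_i\,\eta(hF(x),Z_i).$$
So $|Z|=O(h|F(x)|)$.

For a solution $(\dot Z,\dot K)$ of the linearised equations with $x$ fixed, we have $\eta(\dot K_i,\dot Z_i)\le0$ and $\eta(\dot K_i,Y_i)=-\eta(K_i,\dot Z_i)$. The zeroth coordinate of $\dot K_i$ is thus $O(\delta|\dot Z|)$, and the same estimate gives $\dot Z=0$. The solution therefore continues from $h=0$ as long as the bound on $|Z|$ stays below $\delta$. By continuity, $x'$ stays on the sheet $\mathcal S_\kappa$.
\end{proof}

\subsection{A characterisation of constant curvature}

A retraction is a smooth map $r$, from a neighbourhood of the zero section of $T\M$ to $\M$, with $r(Y,K)=\exp_Y(K+O(|K|^2))$. Its \textsl{midpoint rule} has the steps $x_-(Y)\to x_+(Y)$, where
$$x_\pm(Y)=r\big(Y,\pm\tfrac h2F(Y)\big).$$
We call the rule B-stable if $x_+^*g\le x_-^*g$, wherever both maps are defined, for every $h>0$ and every dissipative field on an open subset of $\M$. The retraction may be tailored to the manifold.

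\begin{theorem}\label{thm:mid}
A connected Riemannian manifold of dimension at least two has a B-stable midpoint rule if and only if its sectional curvature is constant.
\end{theorem}

\begin{proof}
If $\M$ is flat, take $r=\exp$. If it has constant nonzero curvature, rescale so that it is locally isometric to $\mathcal S_\kappa$. The retraction $r(Y,K)=(Y+K)/\sqrt{1+\kappa|K|^2}$ commutes with isometries, so it transfers to $\M$. Its midpoint rule is the case $s=1$ of Theorem \ref{thm:gauss}.

Conversely, describe a tangent vector to $T\M$ at $(Y,K)$ by its horizontal and vertical parts $(v,w)$, and put
$$Q=|\D r_{(Y,K)}(v,w)|^2-|\D r_{(Y,-K)}(v,-w)|^2.$$
If $\langle v,w\rangle<0$, some linear map with negative definite symmetric part sends $v$ to $w$. It is the covariant derivative at $Y$ of a field which has the value $K$ at $Y$ and is dissipative nearby. So B-stability with $h=2$ gives $Q\le0$. Since $Q$ is odd in $(K,w)$, we have $Q\ge0$ when $\langle v,w\rangle>0$. Hence $Q=0$ whenever $v\perp w$.

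Write $r(Y,K)=\exp_YV$, where $V=K+q(K,K)+c(K,K,K)+O(|K|^4)$ with symmetric tensors $q$ and $c$. Let $W$ be the covariant variation of $V$. Then $\D r(v,w)=J(1)$, where $J$ is the Jacobi field along $\exp_YtV$ with $J(0)=v$ and $J'(0)=W$. Up to terms of degree four in $(V,W)$, the Jacobi equation gives
\begin{align*}
|J(1)|^2={}&|v+W|^2-\langle R(v,V)V,v\rangle\\
&-\tfrac43\langle R(W,V)V,v\rangle-\tfrac13\langle(\nabla_VR)(v,V)V,v\rangle.
\end{align*}
The part of $Q/2$ which is cubic in $(K,w)$ is therefore
\begin{multline}\label{cubic}
 4\langle q(K,w),w\rangle+2\langle(\nabla_vq)(K,K),w\rangle-2\langle R(v,K)q(K,K),v\rangle\\
 +\big\langle6c(K,K,w)-\tfrac43R(w,K)K,\,v\big\rangle\\
 +\big\langle2(\nabla_vc)(K,K,K)-\tfrac13(\nabla_KR)(v,K)K,\,v\big\rangle,
\end{multline}
and it vanishes for $v\perp w$.

Taking $v=0$ shows that $\langle q(x,y),z\rangle$ is skew in $(y,z)$. It is symmetric in $(x,y)$, so $q=0$ everywhere. Taking $w=0$ then shows that the last line of \eqref{cubic} vanishes. The middle line now gives
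$$9c(K,K,w)=2R(w,K)K+\sigma(K,K)w$$
for a symmetric bilinear form $\sigma$. After polarisation,
$$9c(x,y,w)=R(w,x)y+R(w,y)x+\sigma(x,y)w.$$
We antisymmetrise in $(x,w)$ and use the first Bianchi identity:
$$3R(w,x)y=\sigma(w,y)x-\sigma(x,y)w.$$

The argument ends as in Beltrami's theorem. Take $x=y\perp w$ and pair with $y$. This gives $\sigma(w,y)=0$, so $\sigma=-3\kappa g$ for a function $\kappa$. All sectional curvatures at a point equal $\kappa$, and $c(K,K,K)=-\frac\kappa3|K|^2K$. With $v=K$, the last line of \eqref{cubic} gives $\D\kappa(K)|K|^4=0$. So $\kappa$ is constant.
\end{proof}

\section*{Conclusion}

The order theory of Runge--Kutta methods carries over to manifolds with a connection, but B-stability on Hadamard manifolds stops at order one. The Runge--Kutta methods which keep it are those which are contractive in every norm. Higher order is possible if one tolerates a factor $1+O(h^2|F|^2)$, or if the curvature is constant. Our results leave open whether a method with several stages, designed for one given manifold of nonconstant curvature, can be B-stable of higher order.

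\appendix

\section{Proof of Lemma \ref{lem:lie}}\label{app}

We write $e$ as a sum of squares, in the manner of Helton \cite{He}, and compare this with its additivity under tensor products. The outcome resembles Pawula's theorem \cite{Pa}, in which positivity also forces degree at most two.

A \textsl{pair} $(\alpha,u)$ consists of a complex square matrix and a unit vector in its kernel. For $s\in\R\langle\la,\lb\rangle$, write $s[\alpha]=s(\alpha,\alpha^\dagger)$, where $\alpha^\dagger$ is the adjoint. Write $(s,v)$ for the coefficient of the word $v$ in $s$, extended linearly in $v$. Since $e[\alpha]$ is Hermitian, identifying $\mathbb C^n$ with $\R^{2n}$ shows that $\langle u,e[\alpha]u\rangle\ge0$ for all pairs.

\smallskip\noindent\textsl{Step 1. If $s$ is homogeneous of degree $m\ge2$ and $\langle u,s[\alpha]u\rangle=0$ for all pairs, then $(s,v)=0$ for every word $v$ which begins with $\la$ and ends with $\lb$.}

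Let $v=v_1\cdots v_m$. Index the basis of $\mathbb C^m$ by $\mathbb Z/m$, with matrix units $\mathrm E_{ij}$, and put
$$\alpha=\sum_{v_i=\la}t_i\,\mathrm E_{i-1,i}+\sum_{v_i=\lb}\bar t_i\,\mathrm E_{i,i-1},\qquad t_i\in\mathbb C.$$
The basis vector $u$ of index $0$ lies in $\ker\alpha$, because $v_1=\la$ and $v_m=\lb$. The quantity $\langle u,s[\alpha]u\rangle$ is a polynomial in the $t_i$ and $\bar t_i$, in which the coefficient of $t_1\cdots t_m$ is $(s,v)$. This proves the claim.

The least word of a nonzero homogeneous Lie polynomial, for $\la<\lb$, is a Lyndon word \cite[Theorem 5.1]{Re}. In length at least two, such a word begins with $\la$ and ends with $\lb$. It therefore suffices to show that $\langle u,e[\alpha]u\rangle=0$ for all pairs. For odd $k$, this follows on replacing $\alpha$ by $-\alpha$. From now on $k=2m$ with $m\ge2$.

\smallskip\noindent\textsl{Step 2: a sum of squares.}
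Let $\mathcal W$ be the set of words of length $m$ which end with $\lb$. The matrix $G_{vw}=(e,v^*w)$, for $v,w\in\mathcal W$, is real and symmetric. Words ending with $\la$ annihilate $u$, so
\begin{equation}\label{gram}
 \langle u,e[\alpha]u\rangle=\sum_{v,w\in\mathcal W}G_{vw}\langle v[\alpha]u,w[\alpha]u\rangle.
\end{equation}

Let $\mathcal H$ have an orthonormal basis consisting of the empty word $\varnothing$ and the words of length at most $m$ which end with $\lb$. Let $\la_+$ and $\lb_+$ be the operators of left concatenation, set to zero when the result is not a basis word. For $z\in\R^{\mathcal W}$, let $T_z$ fix the basis words of length less than $m$ and send $v\in\mathcal W$ to $z_v\lb^m$. Put
$$\alpha_z=T_z\la_++(T_z\lb_+)^T.$$
Then $(\alpha_z,\varnothing)$ is a pair. Each factor in $v[\alpha_z]\varnothing$ changes the length by one, so length $m$ can only be reached at the last factor, after raising at every step. For $v\in\mathcal W$, the vector $v[\alpha_z]\varnothing$ is thus $z_v\lb^m$ plus a combination of shorter words which does not depend on $z$.

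Hence \eqref{gram} equals $z^TGz$ plus a constant. It is nonnegative for all $z$, so $G$ is positive semidefinite. Factoring $G$, we obtain real linear combinations $s_j$ of the words of $\mathcal W$ such that, for all pairs,
\begin{equation}\label{sos}
 \langle u,e[\alpha]u\rangle=\sum_j\big|s_j[\alpha]u\big|^2.
\end{equation}
Let $s$ be one of the $s_j$. We show that $s=0$.

\smallskip\noindent\textsl{Step 3: tensor powers.}
From a pair $(\alpha,u)$, form the pair
$$\alpha_N=\sum_{i=1}^N1\otimes\cdots\otimes\alpha\otimes\cdots\otimes1,\qquad u_N=u^{\otimes N},$$
with $\alpha$ in the $i$-th position. As $e$ is a Lie polynomial, $\langle u_N,e[\alpha_N]u_N\rangle=N\langle u,e[\alpha]u\rangle$. By \eqref{sos},
\begin{equation}\label{growth}
 \big|s[\alpha_N]u_N\big|^2=O(N).
\end{equation}
We draw two consequences.

First, expand $\langle u_N,s[\alpha_N]u_N\rangle$ and group the letters according to the tensor factor on which they act. This shows that it is a polynomial in $N$ without constant term. It is $O(\sqrt N)$ by \eqref{growth}, so it vanishes, in particular at $N=1$. By Step 1, every word occurring in $s$ begins with $\lb$.

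Second, take the pair $(\la_++\lb_+^T,\varnothing)$ on $\mathcal H$. Let $x,y$ be nonempty words ending with $\lb$, of total length $m$. For $i<j$, consider the basis tensor with $x$ in position $i$, $y$ in position $j$, and $\varnothing$ elsewhere. Only raising operators contribute to its coefficient in $s[\alpha_N]u_N$, so this coefficient is $(s,x\shuffle y)$, where $\shuffle$ is the shuffle product. There are $N(N-1)/2$ such tensors, and \eqref{growth} forces
\begin{equation}\label{shuf}
 (s,x\shuffle y)=0.
\end{equation}

\smallskip\noindent\textsl{Step 4: conclusion.}
Suppose $s\ne0$. Among its words, choose one, $v$, with the smallest number $r\ge1$ of initial letters $\lb$. If $r=m$, then $(s,\lb\shuffle\lb^{m-1})=m(s,v)\ne0$. If $r<m$, write $v=\lb^ry$, where $y$ begins with $\la$. Then $\lb^r\shuffle y$ is the sum of $v$ and of words with fewer than $r$ initial letters $\lb$, so $(s,\lb^r\shuffle y)=(s,v)\ne0$. Both cases contradict \eqref{shuf}. All the $s_j$ therefore vanish, and \eqref{sos} together with Step 1 gives $e=0$.\qed

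\end{document}
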